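\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rmk}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\br}[1]{\langle #1\rangle}
\def\BRT{Bollob\'as--Riordan--Tutte }

\begin{document}

\title{Order-independent quasi-tree expansions\\ for graphs on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The number of spanning trees of a graph with given activities does not depend on the edge order. This property is lost in the quasi-tree expansion of the \BRT polynomial. We restore it by a finer notion of activity, which splits the weight of every quasi-tree into monomials from a linearly independent family. The expansion holds on every compact surface, for the invariant that records isotopy classes of subgraphs. A version without a basepoint shows that alternating links in many thickened surfaces have alternating coefficients in the Chebyshev basis of the skein module. We also prove that the \BRT polynomial has an expansion of Tutte's exact form, with one monomial for each quasi-tree, if and only if the genus is at most one.
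\end{abstract}

\section{Introduction}

A {\em ribbon graph} is a graph thickened to a surface, with a disc for each vertex and a band for each edge. A {\em quasi-tree} is a spanning subgraph with a single boundary curve. In genus zero, the quasi-trees are the spanning trees.

Tutte \cite{Tutte} ordered the edges of a connected graph and wrote his polynomial as a sum of monomials $x^iy^j$, one for each spanning tree, whose exponents count active edges. Since monomials are linearly independent, the number of trees with given activities is the same for every order.

Champanerkar, Kofman and Stoltzfus \cite{CKS} defined activities for quasi-trees, and expanded the polynomial of Bollob\'as and Riordan \cite{BR1,BR2} over the quasi-trees of an oriented ribbon graph. Their theorem was extended to non-orientable ribbon graphs by Dewey \cite{Dewey} and Vignes-Tourneret \cite{VT}, to the Krushkal polynomial \cite{Krushkal} by Butler \cite{Butler}, and to the surface Tutte polynomial \cite{GKRV} and its packaged version by Thompson \cite{Thompson}. In these expansions, the weight of a quasi-tree contains a Tutte-type polynomial of an auxiliary graph. For two-variable specializations and transition polynomials, Morse \cite{Morse} and Merino, Moffatt and Noble \cite{MMN} obtained weights that are products, and P\'ah\'an and T\'othm\'er\'esz \cite{PT} replaced the edge order by a basepoint. Tutte's invariance, however, fails for these activities: Remark 1 of \cite{CKS} shows that their distribution changes with the edge order.

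We determine in what form the invariance survives. In Section \ref{sec_activity}, we define activities for {\em reduced subgraphs}, which have no contractible boundary curve away from a basepoint. They include the quasi-trees, and each of them belongs to the activity interval of one quasi-tree.

Section \ref{sec_main} contains the results. Theorem \ref{mainthm} writes the weight of a quasi-tree as a sum of monomials, one for each of its reduced subgraphs. It applies to a state sum that records isotopy classes, and that specializes to the Bollob\'as--Riordan--Tutte, Krushkal and surface Tutte polynomials. The distribution of the new activities is independent of the order, even within each isotopy class. Without a basepoint, single coefficients can be negative, and Theorem \ref{unpointed} shows how to recover positivity. This leads to an extension of Thistlethwaite's theorem on alternating links. Theorem \ref{nogo} shows that one monomial for each quasi-tree cannot suffice from genus two onwards, whatever the definition of activity, and Theorem \ref{best} gives the change of variables that comes closest.

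The theorems are proved in Sections \ref{sec_tree}--\ref{sec_nogo}. Section \ref{sec_example} contains two examples.

\section{Activities with respect to a reduced subgraph}
\label{sec_activity}

Let $\Sigma$ be a compact connected surface, orientable or not, with or without boundary. We assume that $\Sigma$ is not the sphere; a plane graph is drawn in a disc. A {\em shading} is a compact subsurface of $\Sigma$, possibly empty, whose frontier consists of disjoint simple closed curves in the interior of $\Sigma$. It is determined by its frontier and by whether one point off the frontier is shaded.

A ribbon graph $\G$ {\em on} $\Sigma$ is given by a shading $V$ and disjoint bands $\beta_e$ in the interior of $\Sigma$, each meeting $V$ in exactly two opposite sides. The main case is that $V$ is the union of the vertex discs. In general, the vertices of $\G$ are the frontier curves of $V$; this freedom is used for duality and for links. Throughout, $\G$ is connected and its edges are totally ordered.

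We identify a spanning subgraph $H$ with its set of edges. Let $N(H)=V\cup\bigcup_{e\in H}\beta_e$, and let $\gamma_H$ be its frontier. We call the components of $\gamma_H$ the {\em curves} of $H$. Every band meets $\gamma_H$ in two opposite sides. {\em Switching} $e$, that is, passing to the symmetric difference $H\sd e$, replaces these by the other two sides of $\beta_e$. Let $\Gamma_H$ be the graph whose vertices are the curves of $H$, in which each edge $e$ of $\G$ joins the curves met by $\beta_e$. It is connected, because the union of $\gamma_H$ and all the bands does not depend on $H$. Switching an edge that joins two different curves merges them.

A quasi-tree $Q$ has one curve. Joining the two sides in which each band meets this curve gives a chord diagram. An edge $e$ is {\em untwisted} if $Q\sd e$ has two curves, which always holds when $\Sigma$ is orientable. Following \cite{CKS,VT}, we call $e$ {\em live} if it is untwisted and its chord crosses no lower chord. Let $L(Q)$ be the set of live edges, and let
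$$[Q]=\{Q\sd F\ :\ F\subseteq L(Q)\}.$$
The partition in the next proposition is due to \cite{CKS,Dewey,VT}. We include a short proof.

\begin{prop}\label{partition}
The sets $[Q]$ partition the spanning subgraphs of $\G$. Every $F\subseteq L(Q)$ is a spanning tree of $\Gamma_{Q\sd F}$.
\end{prop}
\begin{proof}
Live chords are untwisted and pairwise non-crossing. So if the edges of $F\subseteq L(Q)$ are switched one at a time, each splits a curve in two. Thus $Q\sd F$ has $|F|+1$ curves, and $F$ connects them.

Conversely, let $F$ be a spanning tree of $\Gamma_H$. Then $Q=H\sd F$ is a quasi-tree. For $e\in F$, the subgraph $Q\sd e$ has two curves, one for each component of $F-e$. Another edge joins these two curves exactly when its chord crosses the chord of $e$. Hence $e$ is live if and only if it is lowest in its fundamental cut. It follows that $H\in[Q]$ if and only if $H\sd Q$ is the minimum spanning tree of $\Gamma_H$.
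\end{proof}

A simple closed curve is {\em contractible} if it bounds a disc in $\Sigma$, and {\em essential} otherwise. Since $\Sigma$ is not the sphere, the disc is unique, and the discs of two disjoint contractible curves are nested or disjoint.

Fix a basepoint $p$ on the frontier of $V$, away from the bands. It lies on one curve of every $H$, called the {\em root}. For $F\subseteq L(Q)$ and $e\in L(Q)$, the set $F\cup e$ is a tree on the curves of $Q\sd(F\cup e)$. Let $c(e,F)$ be the endpoint of $e$ in this tree that is farther from the root.

\begin{defn}\label{def_activity}
A spanning subgraph $R$ is {\em reduced} if all its curves, except possibly the root, are essential. Write $R=Q\sd F$ with $F\subseteq L(Q)$. An edge $e\in L(Q)- F$ is {\em active} with respect to $R$ if $c(e,F)$ is contractible. Let $i(R)$ and $j(R)$ be the numbers of active edges in $R$ and not in $R$, respectively.
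\end{defn}

Note that $Q\sd F$ is reduced if and only if $c(e,F)$ is essential for all $e\in F$. In particular, every quasi-tree is reduced.

\begin{rmk}\
\begin{enumerate}
\item If $\Sigma$ is a disc and $V$ consists of vertex discs, the reduced subgraphs are the spanning trees, and the active edges are those of Tutte.
\item The example in Remark 1 of \cite{CKS} is a bridgeless graph with one face on the closed surface of genus two. As a quasi-tree of itself, it has one or three live edges, depending on the order. Deleting any edge creates two non-separating curves, so it has no active edge in any order.
\end{enumerate}
\end{rmk}

\section{Main results}
\label{sec_main}

A shading is {\em essential} if all its frontier curves are essential. Starting from $N(H)$, reverse the shading on the disc of an innermost contractible curve, and repeat until none is left. The result is an essential shading $S(H)$. Its frontier consists of the essential curves of $H$, and it agrees with $N(H)$ outside the discs of the contractible curves. Let $b(H)$ be the number of shaded discs erased in this process, and let $w(H)$ be the number of unshaded discs filled. Then $b(H)+w(H)$ is the number of contractible curves of $H$, and
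\begin{equation}\label{chi}
b(H)-w(H)=\chi(N(H))-\chi(S(H)).
\end{equation}

The {\em type} $[S]$ of an essential shading is its isotopy class. Its {\em pointed type} $[S]_p$ is its class under isotopies of $\Sigma$ that fix $p$. In the free $\Z[x,y]$-module on the types, put
$$\omega(H)=(x-1)^{b(H)}(y-1)^{w(H)}\,[S(H)],\qquad
W(Q)=\sum_{H\in[Q]}\omega(H),\qquad U(\G)=\sum_H\omega(H).$$
Define $\omega_p$, $W_p$ and $U_p$ in the same way, using pointed types. The sums $U$ and $U_p$ involve no edge order. Recording isotopy classes is the idea behind Krushkal's Tutte skein module \cite{Krushkal}, and $U$ is the graph counterpart of the Kauffman bracket on a surface.

Finally, we normalize the pointed types:
$$\br{S}=\begin{cases}
[S]_p & \text{if $p$ is on the frontier of $S$,}\\
(x-1)[S]_p & \text{if $p\notin S$,}\\
(y-1)[S]_p & \text{if $p$ is in the interior of $S$.}
\end{cases}$$
The elements $x^iy^j\br S$ are linearly independent over $\Z$.

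\begin{thm}\label{mainthm}
Let $\G$ be a connected ribbon graph on $\Sigma$. For every basepoint and every edge order,
$$U_p(\G)=\sum_Q W_p(Q),\qquad
W_p(Q)=\sum_{R\in[Q]\ \mathrm{reduced}}x^{i(R)}\,y^{j(R)}\,\br{S(R)},$$
where the first sum is over all quasi-trees. Consequently, the number of reduced subgraphs with a given pointed type and given activities $(i,j)$ does not depend on the edge order.
\end{thm}

\begin{cor}\label{qtcor}
The number of quasi-trees with a given number of edges and given activities $(i,j)$ does not depend on the edge order.
\end{cor}
\begin{proof}
A reduced subgraph $R$ is a quasi-tree if and only if the frontier of $S(R)$ is empty or is a single curve through $p$. The pointed type also determines $b(R)$ and $w(R)$, and hence $|R|$ by (\ref{chi}).
\end{proof}

For an oriented ribbon graph, fixing the number of edges of a quasi-tree is the same as fixing its genus.

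\subsection{Specializations and duality}

Let $\Sigma$ be oriented and let $V$ consist of vertex discs. Write $k$, $n$ and $g$ for the number of components, the nullity and the genus. In the normalization of \cite{CKS}, the \BRT polynomial is
\begin{equation}\label{statesum}
C(\G)=\sum_H (X-1)^{k(H)-1}\,Y^{n(H)}\,Z^{g(H)}.
\end{equation}
Erasing a shaded disc removes a component of genus zero. Filling an unshaded disc changes neither $k$ nor $g$. So, with $S=S(H)$,
\begin{equation}\label{kng}
k(H)=k(S)+b(H),\qquad n(H)=k(S)-\chi(S)+w(H),\qquad g(H)=g(S).
\end{equation}
Therefore the substitution
$$x\mapsto X,\qquad y\mapsto 1+Y,\qquad [S]\mapsto (X-1)^{k(S)-1}\,Y^{k(S)-\chi(S)}\,Z^{g(S)}$$
takes $\omega(H)$ to the term of $H$ in (\ref{statesum}). The weight of $Q$ in Theorem 1 of \cite{CKS} is the sum of these terms over $[Q]$, so it is the image of $W(Q)$. Thus Theorem \ref{mainthm} refines that expansion one quasi-tree at a time.

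The same reasoning applies, on any surface, to a state sum whose terms are isotopy invariants of $N(H)$ and change by fixed factors when a disc is erased or filled. This includes the non-orientable polynomial of \cite{BR2}, the Krushkal polynomial and the surface Tutte polynomial. For the Krushkal polynomial, nonnegativity of the coefficients in $x$ and $y$ can already be read from \cite{Butler}. Theorem \ref{mainthm} gives nonnegativity in each pointed isotopy class.

Let $S^c$ be the closure of $\Sigma-S$. The dual $\G^*$ is given by the shading $N(\G)^c$ and the same bands. A subgraph of $\G$ and the complementary set of edges in $\G^*$ have the same curves. So duality matches the monomials of Theorem \ref{mainthm} one by one, taking $x^iy^j\br S$ to $x^jy^i\br{S^c}$.

\subsection{Removing the basepoint}

The coefficient of a single type in $U(\G)$ can have negative terms; in Section \ref{sec_example} it is $2x+y-1$. These terms are compensated by types with more parallel curves.

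Let $\kappa$ be an isotopy class of essential curves. Suppose that two frontier curves of an essential shading $S'$ lie in $\kappa$ and bound an annulus containing no other frontier curve. If $S$ results from reversing the shading on this annulus, we write $S\prec_\kappa S'$. A function $\lambda$ from types to nonnegative real numbers is {\em $\kappa$-monotone} if
\begin{itemize}
\item $\lambda(S)=0$ when no frontier curve of $S$ lies in $\kappa$, and
\item $\lambda(S)\le\lambda(S')$ whenever $S\prec_\kappa S'$.
\end{itemize}
We extend $\lambda$ linearly over $\Z[x,y]$.

\begin{thm}\label{unpointed}
If $\lambda$ is $\kappa$-monotone for some $\kappa$, then the polynomial $\lambda(W(Q))$ has nonnegative coefficients for every quasi-tree $Q$. Hence so does $\lambda(U(\G))$.
\end{thm}

In Section \ref{sec_example} we show that monotonicity is necessary for graphs in the annulus.

Write $S\le S'$ if the type $S$ is obtained from $S'$ by a sequence of such reversals, possibly empty, and the same isotopy classes occur in both frontiers. This is a partial order with finitely many types below any given one. For types with nonempty frontier, define $\Theta_S$ recursively by $[S']=\sum_{S\le S'}\Theta_S$. Put $\Theta_\emptyset=(x-1)[\emptyset]$ and $\Theta_\Sigma=(y-1)[\Sigma]$. These elements are linearly independent and depend only on $\Sigma$. Let $\N$ denote the nonnegative integers.

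\begin{cor}\label{canonical}
Every $W(Q)$ is a sum of monomials $x^iy^j\Theta_S$. Thus
$$U(\G)=\sum_S T_S(\G;x,y)\,\Theta_S$$
for unique polynomials $T_S\in\N[x,y]$, which depend on neither an edge order nor a basepoint.
\end{cor}
\begin{proof}
If $S$ has a frontier curve, of class $\kappa$, then the coefficient of $\Theta_S$ is obtained by applying the indicator function of $\{S':S'\ge S\}$. This function is $\kappa$-monotone. For $S=\emptyset$ and $S=\Sigma$, use Theorem \ref{mainthm}.
\end{proof}

\subsection{One monomial for each quasi-tree}

In Theorem \ref{mainthm}, a quasi-tree may contribute several monomials. For the much coarser polynomial $C(\G)$, one might hope to need only one. In this subsection, ribbon graphs are connected and oriented, and have vertex discs.

\begin{thm}\label{nogo}
For an integer $g\ge0$, the following are equivalent.
\begin{enumerate}
\item[(a)] $g\le 1$.
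\item[(b)] There are $w_0,\dots,w_g\in\mathbb Q(X,Y,Z)$ such that every $\G$ of genus $g$ satisfies
$$C(\G)=\sum_Q X^{a(Q)}\,(1+Y)^{a'(Q)}\,w_{g(Q)}$$
for some nonnegative integers $a(Q)$ and $a'(Q)$.
\item[(c)] There is a set $\W\subset\mathbb Q(X,Y,Z)$, linearly independent over $\mathbb Q$, such that every $\G$ of genus at most $g$ satisfies $C(\G)=\sum_Q w_Q$ for some $w_Q\in\W$.
\end{enumerate}
If $\G$ has genus one and underlying graph $G$, then, with activities taken on the torus,
\begin{equation}\label{torus}
C(\G)=T_G(X,1+Y)+Y^2(Z-1)\sum_{g(Q)=1}X^{i(Q)}(1+Y)^{j(Q)},
\end{equation}
where $T_G$ is the Tutte polynomial.
\end{thm}

If Tutte's variables $X$ and $1+Y$ are kept, we can say exactly how close a change of the third variable can come.

\begin{thm}\label{best}
Suppose that $u\in\mathbb Q[X,Y,Z]$ satisfies $C(\G)\in\N[X,1+Y,u]$ for every $\G$. Then there is an integer $t\ge2$ such that the coefficients of every $C(\G)$ in these variables sum to $\sum_Q t^{g(Q)}$. The polynomial $u=Y^2Z-1$ has this property, with $t=2$.
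\end{thm}

\subsection{Alternating links}

Let $\Sigma$ be oriented. The Kauffman bracket skein module of $\Sigma\times[0,1]$ is free over $\Z[A^{\pm1}]$ on the isotopy classes of multicurves without contractible components \cite{Przytycki}. Define the Chebyshev polynomials by $P_0=1$, $P_1=z$ and $P_{m+1}=zP_m-P_{m-1}$. If a multicurve $\mu$ has $m_\kappa$ components in each class $\kappa$, let $P_\mu=\prod_\kappa P_{m_\kappa}(\kappa)$, where powers denote parallel copies. The $P_\mu$ form the {\em Chebyshev basis}.

\begin{cor}\label{links}
Suppose that $\Sigma$ has nonempty boundary or is the torus. Let $D$ be a connected, alternating, checkerboard colorable link diagram on $\Sigma$. For every nonempty $\mu$, the coefficient of $P_\mu$ in the bracket of $D$ has the form $A^r h(-A^4)$, where $r\in\Z$ and $h$ is a polynomial with nonnegative coefficients.
\end{cor}
\begin{proof}
Let $V$ be the union of the shaded regions with neighborhoods of the crossings removed, and put a band at each of the $d$ crossings. This gives a connected ribbon graph $\G$ on $\Sigma$, and the states of $D$ are the $\gamma_H$. Since $D$ is connected and alternating, the same smoothing joins the shaded regions at every crossing. The conclusion is unchanged by $A\mapsto A^{-1}$, so we may assume that the state $H$ contributes
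$$A^{2|H|-d}\,(-A^2-A^{-2})^{b(H)+w(H)}$$
times the frontier of $S(H)$. By (\ref{chi}), $|H|=\chi(V)-\chi(S(H))-b(H)+w(H)$. Up to a power of $A$, the bracket is therefore obtained from $U(\G)$ by setting $x=-A^{-4}$ and $y=-A^4$, and replacing $[S]$ by $A^{-2\chi(S)}$ times its frontier.

We have $z^n=\sum_m \nu(n,m)P_m$, where $\nu(n,m)$ counts the walks in $\N$ from $0$ to $m$ with $n$ steps $\pm1$. Appending a step up and a step down shows that $\nu(n,m)\le \nu(n+2,m)$. If $S$ has $n_\kappa$ frontier curves in each class $\kappa$, then the coefficient of $P_\mu$ in its frontier is $\lambda(S)=\prod_\kappa \nu(n_\kappa,m_\kappa)$. This function is $\kappa$-monotone for any $\kappa$ that occurs in $\mu$.

By Theorem \ref{unpointed}, it remains to show that $\chi(S)$ is the same for all $S=S(H)$ with $\lambda(S)\ne0$. On the torus it is zero. Otherwise, reverse annuli until no two frontier curves are isotopic. This changes neither $\chi$ nor the shading along $\partial\Sigma$. The remaining frontier has one curve in each class with $m_\kappa$ odd, and the shading agrees with $V$ along $\partial\Sigma$. These conditions determine it up to isotopy.
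\end{proof}

For classical links, Thistlethwaite \cite{Thistlethwaite} deduced the alternation of the Jones polynomial from Tutte's expansion. Related results are the extension to tangles by Burgos-Soto \cite{BS}, and the theorem of Roberts \cite{Roberts} on the support of the annular Khovanov homology of alternating links.

\section{Binary tree of reduced subgraphs}
\label{sec_tree}

We continue the resolution tree of \cite{CKS} beyond its leaves, by resolving live edges in an order adapted to the curves. The first two lemmas describe the effect of merging two curves.

\begin{lemma}\label{merge}
Suppose that $e$ joins distinct curves $c$ and $c'$ of $H$, and that $c$ bounds a closed disc $\Delta$. Let $z=x$ if $e\notin H$, and $z=y$ if $e\in H$. Then
$$\omega(H)=(z-1)\,\omega(H\sd e).$$
The same holds for $\omega_p$ if $c'\subset\Delta$ or $p\notin\Delta$.
\end{lemma}
\begin{proof}
Let $H'=H\sd e$, and let $c''$ be the curve that replaces $c$ and $c'$. The band $\beta_e$ lies on the same side of $c$ as $c'$.

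If $c'\subset\Delta$, then $c'$ and $c''$ are contractible and nothing changes outside $\Delta$. So $S(H)=S(H')$.

Otherwise, $\Delta\cup\beta_e$ is a disc that meets $c'$ in one arc, and $c''$ is obtained by pushing this arc across the disc. Apart from $c'$, the disc meets only contractible curves of $H$. If $c'$ is contractible, then so is $c''$, and one of their two discs is the union of the other with $\Delta\cup\beta_e$. Nothing changes outside the larger disc, so again $S(H)=S(H')$. If $c'$ is essential, an isotopy supported in a small neighborhood of $\Delta\cup\beta_e$ carries the essential curves of $H$ to those of $H'$. It carries $S(H)$ to $S(H')$, because these shadings agree near the rest of $c'$. The isotopy can be chosen to fix $p$ if $p\notin\Delta$.

In all cases the types agree, and $H$ has one more contractible curve than $H'$. Also, $\chi(N(H))-\chi(N(H'))$ is $1$ if $e\notin H$, and $-1$ if $e\in H$. By (\ref{chi}), the extra curve is counted by $b$ in the first case and by $w$ in the second.
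\end{proof}

\begin{lemma}\label{parallel}
Suppose that $e$ joins two distinct essential curves of $H$, one of which lies in $\kappa$, and that the merged curve is contractible. Then $S(H\sd e)\prec_\kappa S(H)$.
\end{lemma}
\begin{proof}
Let $\Delta$ be the disc of the merged curve. If $\beta_e$ lay in $\Delta$, both original curves would be contractible. So $\beta_e$ is attached to $\Delta$ from outside. The surface $\Delta\cup\beta_e$ has the two original curves as its boundary, so it is an annulus. Every other curve of $H$ in this annulus lies in $\Delta$ and is contractible. The frontier of $S(H\sd e)$ is that of $S(H)$ without these two curves, and the two shadings agree just outside the annulus.
\end{proof}

\begin{defn}
A {\em frame} is a pair $(H,\T)$, where $\T$ is a subtree of $\Gamma_H$ and every curve of $H$ outside $\T$ is essential. The curves outside $\T$ are called {\em free}. We put
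$$W(H,\T)=\sum_{F\subseteq E(\T)}\omega(H\sd F),$$
and define $W_p(H,\T)$ in the same way.
\end{defn}

By Proposition \ref{partition}, $L(Q)$ is a spanning tree $\T_Q$ of $\Gamma_{Q\sd L(Q)}$. The frame $(Q\sd L(Q),\T_Q)$ has no free curves, and its sums are $W(Q)$ and $W_p(Q)$.

If $e$ is an edge of $\T$, then $(H\sd e,\T/e)$ is a frame with the same free curves. If $c$ is an essential leaf of $\T$, then $(H,\T-c)$ is a frame in which $c$ has become free.

\begin{lemma}\label{prune}
Let $(H,\T)$ be a frame, and let $c$ be a leaf of $\T$ with edge $e$.
\begin{enumerate}
\item If $c$ is essential, then $W(H,\T)=W(H,\T-c)+W(H\sd e,\T/e)$.
\item If $c$ is contractible, then $W(H,\T)=z\,W(H\sd e,\T/e)$, where $z=x$ if $e\notin H$, and $z=y$ if $e\in H$.
\end{enumerate}
Both statements hold for $W_p$ if $p$ lies on a curve of $\T-c$.
\end{lemma}
\begin{proof}
Part 1 splits the sum according to whether $e\in F$.

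For part 2, let $\Omega$ be the union of the curves and bands of $\T-c$. It is connected and disjoint from $c$. For every $F\subseteq E(\T)-e$, the curve $c$ is a curve of $H\sd F$, and $e$ joins it to a curve $c'\subset\Omega$. By Lemma \ref{merge},
$$\omega(H\sd F)+\omega(H\sd F\sd e)=z\,\omega(H\sd F\sd e).$$
Now sum over $F$. The set $\Omega$ is either inside the disc of $c$ or disjoint from it. So if $p\in\Omega$, the pointed form of Lemma \ref{merge} applies.
\end{proof}

\section{Proof of Theorems \ref{mainthm} and \ref{unpointed}}

\begin{proof}[Proof of Theorem \ref{mainthm}]
The first formula follows from Proposition \ref{partition}. Fix $Q$, and root $\T_Q$ at the curve through $p$. List its edges in order of decreasing distance from the root, and apply Lemma \ref{prune} to them in turn. When an edge is reached, its endpoint farther from the root is a leaf and does not contain $p$. Say that the edge is {\em cut} in the first term of part 1, and {\em merged} in the second term of part 1 and in part 2.

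This process is a binary tree. Consider a branch, and let $F$ be the set of edges cut along it. The branch ends at the subgraph $Q\sd F$, with a tree consisting of the root alone. When $e$ is reached, its leaf meets the band of no later edge in the list. Switching later edges does not change this curve, so it is $c(e,F)$.

An edge can always be merged, and it can be cut exactly when its leaf is essential. Hence the sets $F$ that occur are those with $c(e,F)$ essential for every $e\in F$, and each occurs once. They give exactly the reduced subgraphs $R=Q\sd F$ in $[Q]$.

The branch of $R$ collects a factor for each $e\in L(Q)-F$ with $c(e,F)$ contractible, that is, for each active edge. When $e$ is reached, it is in the state opposite to its state in $Q$, and hence opposite to its state in $R$. So the factor is $x$ if $e\in R$, and $y$ otherwise. Therefore
$$W_p(Q)=\sum_{R\in[Q]\ \mathrm{reduced}}x^{i(R)}y^{j(R)}\,\omega_p(R).$$

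If the root of $R$ is essential, then $b(R)=w(R)=0$ and $p$ is on the frontier of $S(R)$. Otherwise the root is the only contractible curve. Its disc is either erased, and then $p\notin S(R)$, or filled, and then $p$ is in the interior of $S(R)$. In each case $\omega_p(R)=\br{S(R)}$.

The last assertion holds because $U_p(\G)$ is defined without an order and the elements $x^iy^j\br S$ are linearly independent.
\end{proof}

After the basepoint is forgotten, negative signs come only from a contractible root. To control them, we choose the root during the process.

\begin{proof}[Proof of Theorem \ref{unpointed}]
Call a frame {\em positive} if $\lambda(W(H,\T))$ has nonnegative coefficients. We prove two claims, each by induction on the number of edges of $\T$.

\smallskip
{\em Claim 1. If $\T$ has a vertex $c_0$ of degree at most one that lies in $\kappa$, then the frame is positive.}

If $\T$ has no edges, then all curves of $H$ are essential, and $\lambda(W(H,\T))=\lambda(S(H))\ge0$.

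Suppose that $\T$ has one edge $e$, with other endpoint $c$. Put $S'=S(H)$ and $S=S(H\sd e)$. If $c$ is contractible, then by Lemma \ref{merge}, $W(H,\T)$ is $x[S]$ or $y[S]$. If $c$ and the merged curve are essential, then $W(H,\T)=[S']+[S]$. In the remaining case, $c$ is essential and the merged curve is the only contractible curve of $H\sd e$. For some $z\in\{x,y\}$,
$$\lambda(W(H,\T))=\lambda(S')+(z-1)\lambda(S)=\big(\lambda(S')-\lambda(S)\big)+z\,\lambda(S).$$
By Lemma \ref{parallel}, $S\prec_\kappa S'$, so both coefficients are nonnegative.

If $\T$ has at least two edges, apply Lemma \ref{prune} to a leaf other than $c_0$. That leaf is not adjacent to $c_0$, so $c_0$ is still a leaf in the resulting frames. They are positive by induction.

\smallskip
{\em Claim 2. If no free curve lies in $\kappa$, then the frame is positive.}

By Claim 1, we may assume that no vertex of degree at most one lies in $\kappa$. If $\T$ has no edges, then no curve of $H$ lies in $\kappa$, so $\lambda(W(H,\T))=0$. Otherwise, apply Lemma \ref{prune} to any leaf. The resulting frames still have no free curve in $\kappa$, so they are positive by induction.

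\smallskip
The frame of $Q$ has no free curves, so Claim 2 proves the theorem.
\end{proof}

\section{Proof of Theorems \ref{nogo} and \ref{best}}
\label{sec_nogo}

In this section, $y=1+Y$ and $\sigma=Y^2(Z-1)$. The one-point join $\G\vee\G'$ is formed by gluing two vertex discs along an arc that misses the bands. Genus is additive under this operation, and quasi-trees of the join are pairs of quasi-trees. By (\ref{statesum}), $C(\G\vee\G')=C(\G)C(\G')$.

Let $\B_n$ have one vertex and $n$ pairwise interlaced loops. Any $r$ of its loops form a subgraph of genus $\lfloor r/2\rfloor$. Let $\J$ be obtained from $\B_2$ by replacing each loop with three parallel loops, and put $\rho=(1+y+y^2)^2$. From (\ref{statesum}),
\begin{align*}
C(\B_2)&=y^2+\sigma, & C(\B_3)&=y^3+(2+y)\sigma,\\
C(\J)&=y^6+\rho\,\sigma, & C(\B_5)&=y^5+(8-4y+4y^2+2y^3)\sigma+(4+y)\sigma^2.
\end{align*}
Put $K=C(\B_2)$ and $\tau=K^2-y^4-(y+y^2)\sigma=\sigma^2+(y^2-y)\sigma$. Then
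\begin{align}
C(\B_3)+2y^2&=2K+yK,\label{id3}\\
C(\B_5)+4(y^4+y\sigma+y^2\sigma)&=4K^2+yK^2+8\sigma,\label{id5}\\
C(\J\vee\J)&=y^{12}+h\,\sigma+\rho^2\tau,\label{idJ}
\end{align}
where $h=2y^6\rho+(y-y^2)\rho^2$. The coefficients of $\rho^2$ are $1,4,10,16,19,16,10,4,1$. So the coefficient of $y^6$ in $h$ is $2+16-19=-1$.

\begin{proof}[Proof of Theorem \ref{nogo}]
{\em (a) implies (b) and (c).} In genus zero, this is Tutte's expansion. In genus one, (\ref{statesum}) gives
$$C(\G)=T_G(X,y)+\sigma\sum_{g(H)=1}(X-1)^{k(H)-1}Y^{n(H)-2}.$$
On the torus $\Sigma$, an essential shading other than $\Sigma$ is a union of annuli, possibly empty. So $g(H)=1$ if and only if $S(H)=\Sigma$. By (\ref{kng}), the term of such an $H$ is $(X-1)^{b(H)}Y^{w(H)-1}$. The sum is therefore the coefficient of $\br\Sigma$ in $U_p(\G)$, with $x=X$. The reduced subgraphs of this type are the quasi-trees of genus one, so Theorem \ref{mainthm} gives (\ref{torus}). Expanding $T_G$ over the spanning trees gives (b) with $w_0=1$ and $w_1=\sigma$, and (c) with $\W=\{X^iy^j,\ X^iy^j\sigma : i,j\in\N\}$.

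\smallskip
{\em (c) fails for $g\ge2$.} Suppose that $\W$ exists, and let $m=X^iy^j$. Joining $i$ bridges and $j$ trivial loops to a ribbon graph multiplies $C$ by $m$, and preserves the genus and the number of quasi-trees. Hence $m\in\W$, each $mK$ is a sum of two elements of $\W$, and each $mK^2$ is a sum of four. By linear independence, two equal sums of elements of $\W$ have the same terms, with multiplicity.

Multiply (\ref{id3}) by $m$. If $my^2$ were not a term of $mK$, it would be both terms of $myK$. This is impossible, since $myK$ involves $Z$. So $m\sigma=mK-my^2\in\W$ for every $m$.

Multiply (\ref{id5}) by $m$. The elements $my^4$, $my\sigma$, $my^2\sigma$ and $m\sigma$ of $\W$ are distinct. If one of the first three were not a term of $mK^2$, it would be all four terms of $myK^2$. This is impossible, since $myK^2$ has degree two in $Z$. So the remaining term of $mK^2$ is $m\tau$, and $m\tau\in\W$ for every $m$.

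Now (\ref{idJ}) is the unique expression of $C(\J\vee\J)$ in terms of $\W$. The coefficient of $y^6\sigma$ is $-1$, a contradiction.

\smallskip
{\em (b) fails for $g\ge2$.} Suppose that $w_0,\dots,w_g$ exist. We first pass from genus $g$ to lower genus. Let $\M_l$ be obtained from $\B_2$ by subdividing one loop into $l+1$ edges. It has $l+1$ quasi-trees of genus zero and one of genus one, and
$$C(\M_l)=K+y(X+\dots+X^l).$$
If $\G$ has genus $g-r$ with $r\ge0$, then
\begin{equation}\label{lift}
(Xy)^r\,C(\G)=C(\G)\big(C(\M_1)-C(\M_0)\big)^r
\end{equation}
is an integer combination of polynomials of ribbon graphs of genus $g$. In particular, $1,K,\dots,K^g$ lie in the span of $w_0,\dots,w_g$ over $\mathbb Q(X,Y)$, so the $w_i$ are a basis of that span.

Consider the $\Z[X,y]$-module generated by the $C(\G)$ with $g(\G)\le g$. By (b) and (\ref{lift}), the coefficient of $w_1$ in any element of this module lies in $\Z[X^{\pm1},y^{\pm1}]$. Let $\psi$ be this coefficient evaluated at $X=1$. It is a $\Z[y]$-linear map to $\Z[y^{\pm1}]$.

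Let $\G$ have genus $g-r$, with $q_i$ quasi-trees of genus $i$. Let $\G_l$ be its join with $r$ copies of $\M_l$. Then
$$\psi(C(\G_l))=\sum_{i=0}^r\binom ri (ly)^{r-i}\,\psi\big(K^iC(\G)\big).$$
By (b), the left side has nonnegative coefficients, with sum $q_1(l+1)^r+rq_0(l+1)^{r-1}$. Divide by $l^r$ and let $l\to\infty$. This shows that $\psi(C(\G))$ has nonnegative coefficients with sum $q_1$. They are integers, so $\psi(C(\G))$ is a sum of $q_1$ powers of $y$.

Thus $\psi(1)=0$, we have $\psi(\sigma)=\psi(K)=y^a$ for some integer $a$, and $\psi(K^2)$ is a sum of two powers of $y$. By (\ref{id5}),
$$\psi(C(\B_5))=4\psi(K^2)+y\,\psi(K^2)+y^a(8-4y-4y^2).$$
The coefficients of $y\,\psi(K^2)$ are at most $2$, so nonnegativity forces $\psi(K^2)=y^{a+1}+y^{a+2}$. Hence $\psi(\tau)=0$. By (\ref{idJ}), $\psi(C(\J\vee\J))=y^ah$, which has a negative coefficient. This is a contradiction.
\end{proof}

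\begin{proof}[Proof of Theorem \ref{best}]
Let $s=Y^2Z=K-2y+1$, and let $f(H)$ be the number of curves of $H$. Since $n(H)-2g(H)=f(H)-k(H)\ge0$,
$$C(\G)=\sum_H (X-1)^{k(H)-1}(y-1)^{f(H)-k(H)}s^{g(H)}.$$
As in Proposition 2 of \cite{CKS}, this polynomial in $X,y,s$ becomes $\sum_Q s^{g(Q)}$ at $X=y=1$.

The polynomial $u$ must involve $Z$, so $X,y,u$ are algebraically independent. Let $t+1\ge1$ be the sum of the coefficients of $K$ in these variables. Setting $X=y=u=1$ gives $s=t$, so the coefficients of $C(\G)$ sum to $\sum_Q t^{g(Q)}$. If $t=0$, then $K$ is a single monomial involving $u$, and $C(\B_3)$ has a negative coefficient by (\ref{id3}). If $t=1$, then the monomials in $X,y,u$ satisfy Theorem \ref{nogo}(c) for $g=2$, which is impossible. Hence $t\ge2$.

Now let $u=s-1$. Recall from \cite{BR1} that $C(\G)=X\,C(\G/e)$ for a bridge $e$, and that $C(\G)=C(\G-e)+C(\G/e)$ if $e$ is neither a bridge nor a loop. So it suffices to show that $C(\G)\in\N[X,y,u]$ when $\G$ has one vertex. In that case, Corollary 2 of \cite{CKS} states that
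$$C(\G)=\sum_Q Y^{n(Q-I)}\,Z^{g(Q-I)}\,(1+Y)^{|L(Q)-Q|}\,(1+YZ)^{|I|},\qquad I=L(Q)\cap Q.$$
The subgraph $Q-I$ has $|I|+1$ curves, so $n(Q-I)=2g(Q)-|I|$ and $g(Q-I)=g(Q)-|I|$. The term of $Q$ therefore equals
$$(u+1)^{g(Q)-|I|}\,(u+y)^{|I|}\,y^{|L(Q)-Q|},$$
which lies in $\N[y,u]$. Finally, $K=u+2y$ gives $t=2$.
\end{proof}

\section{Examples}
\label{sec_example}

\subsection*{A graph on the torus}

On the torus $\mathbb R^2/(2\Z\times\Z)$, take vertices $(0,0)$ and $(1,0)$. Let edges $1$ and $2$ be the horizontal segments $[0,1]\times\{0\}$ and $[1,2]\times\{0\}$. Let edges $3$ and $4$ be the vertical loops at $(0,0)$ and $(1,0)$. Put $p$ at the upper right corner of the vertex $(0,0)$.

Write $S_l$, $S_r$, $S_{\rm in}$ and $S_{\rm out}$ for a vertical annulus with $p$ on its left frontier, on its right frontier, inside it and outside it. Write $S_2$ for the pair of vertical annuli $N(34)$, and $S_h$ for the horizontal annulus $N(12)$. The quasi-trees are $1$, $2$, $123$ and $124$. Their chord diagrams, read from $p$, are $32314241$, $32414231$, $31423241$ and $32423141$, respectively.

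The table gives the expansion for two edge orders. The monomials are listed in the same order as the reduced subgraphs.

\begin{center}\small
\begin{tabular}{|c|c|l|l|}
\hline
$Q$ & $L(Q)$ & Reduced subgraphs & $W_p(Q)$\\
\hline
\multicolumn{4}{|c|}{$1<2<3<4$}\\
\hline
$1$ & $1$ & $1$ & $x\br\emptyset$\\
$2$ & $1$ & $2,\ 12$ & $\br\emptyset+\br{S_h}$\\
$123$ & $12$ & $123,\ 23,\ 13$ & $\br\Sigma+\br{S_r}+x\br{S_r}$\\
$124$ & $123$ & $124,\ 24,\ 14,\ 4,\ 134,\ 34$ & $y\br\Sigma+y\br{S_r}+\br{S_l}+\br{S_{\rm out}}+\br{S_{\rm in}}+\br{S_2}$\\
\hline
\multicolumn{4}{|c|}{$4<3<2<1$}\\
\hline
$1$ & $34$ & $1,\ 13,\ 14,\ 134$ & $\br\emptyset+\br{S_r}+\br{S_l}+\br{S_{\rm in}}$\\
$2$ & $234$ & $2,\ 23,\ 24,\ 4,\ 34$ & $x\br\emptyset+x\br{S_r}+y\br{S_r}+\br{S_{\rm out}}+\br{S_2}$\\
$123$ & $4$ & $123$ & $y\br\Sigma$\\
$124$ & $4$ & $124,\ 12$ & $\br\Sigma+\br{S_h}$\\
\hline
\end{tabular}
\end{center}

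The weight of every quasi-tree changes, but both orders give the same twelve monomials. Forgetting $p$, and writing $S_1$ for one vertical annulus,
$$U(\G)=(1+x)\Theta_\emptyset+(1+y)\Theta_\Sigma+(1+2x+2y)\Theta_{S_1}+\Theta_{S_2}+\Theta_{S_h},$$
where $\Theta_{S_2}=[S_2]-[S_1]$. Formula (\ref{torus}) gives
$$C(\G)=(1+Y)^2(X+1+Y)+Y^2(Z-1)(2+Y).$$

\subsection*{Graphs in the annulus}

Let $\Sigma$ be an annulus with core $\kappa$, and consider graphs with vertex discs. The types that occur are the unions $S_m$ of $m\ge0$ parallel annuli. Let $\G_m$ be a radial path on $m\ge1$ vertices, with a loop around the core at each vertex.

The subgraph consisting of the loops has $2m$ essential curves, and the $2m-1$ edges join them in a path. Switching a set of edges merges runs of consecutive curves. By homology modulo two, an odd run gives an essential curve and an even run gives a contractible one. At $x=y=0$, a contractible curve has weight $-1$. Marking the original curves by $q$ and the resulting essential curves by $z$, the generating function for sequences of runs is
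$$\Big(1-\frac{zq-q^2}{1-q^2}\Big)^{-1}=\frac{1-q^2}{1-zq}.$$
The coefficient of $q^{2m}$ is $z^{2m}-z^{2m-2}$, so the constant term of $U(\G_m)$ is $[S_m]-[S_{m-1}]$.

Together with Theorem \ref{unpointed}, this settles the annulus: if $\lambda(S_0)=0$, then $\lambda(U(\G))$ has nonnegative coefficients for every such connected $\G$ if and only if the sequence $\lambda(S_m)$ is nondecreasing.

For $m=2$, the coefficient of $[S_1]$ is $2(x-1)+(y-1)+2=2x+y-1$. At $x=-A^{-4}$ and $y=-A^4$, it becomes $-2A^{-4}-1-A^4$. So Corollary \ref{links} would be false in the basis of multicurves.

\end{document}
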